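\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Guaranteed Distortion with Random Codebooks:\\ Independent Codewords Require Covering Density $n\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian codebook with nearest-neighbor encoding compresses an arbitrary source at the Gaussian rate-distortion function. We ask whether another random codebook does better when the distortion must be met for every sequence of a given power. This is a sphere-covering problem. The best known coverings have density $(\frac12+o(1))n\log n$, and for balls a lower bound of this order was known only for uniformly distributed random centers. We prove one for independent codewords with arbitrary distributions, assuming only that no codeword is nearly certain to cover a given sequence. The least log-size of such a codebook is $\frac n2\log\frac{\sigma^2}{D}+\frac32\log n+\log\log n+O(1)$. When the individual covering probabilities vanish, the spherical Gaussian codebook is optimal to within two bits in total. The method also applies to structured codebooks, lattices included. A covering that survives the random deletion of a fraction $q$ of its balls has density at least $(\frac18-o(1))n\log n/\log(1/q)$, and one that survives Gaussian displacements of length $n^{-1/2}$ has density $\Omega(n\log n)$. These results follow from a decoupling theorem for arbitrary arrangements of spherical caps, proved with a controlled diffusion. The problem for deterministic coverings with no robustness requirement remains open.
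\end{abstract}

\begin{IEEEkeywords}
Rate-distortion, Guaranteed distortion, Gaussian codebook, Ensemble converse, Sphere covering, Covering density, Stochastic localization
\end{IEEEkeywords}

\section{Introduction}

Lapidoth~\cite{lapidoth} showed that codewords drawn uniformly from a sphere compress every ergodic source of power $\sigma^2$ to distortion $D<\sigma^2$ at rate
\begin{equation}
R:=\frac12\log\frac{\sigma^2}{D}.
\end{equation}
His argument rests on Wyner's theorem~\cite{wyner} that random caps cover a sphere efficiently. Zhou, Tan and Motani~\cite{ztm} determined the second-order, moderate and large deviation behavior of this ensemble and of the i.i.d.\ Gaussian one. Their converses concern these two ensembles, with a source that is independent of the codebook.

The strongest meaning of ``arbitrary source'' is that the realized codebook serves \emph{every} sequence of power $\sigma^2$. The distortion balls must then cover a sphere. The cost beyond the volume bound is the logarithm of the \emph{covering density}, the average number of balls over a point. Rogers~\cite{rogers57,rogers63} obtained density $(1+o(1))n\log n$ for Euclidean space and large spheres; see \cite{bw} for all spheres. Dumer~\cite{dumer} halved the constant. The classical lower bound in Euclidean space, due to Coxeter, Few and Rogers~\cite{cfr}, is only linear in $n$.

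These upper bounds start from uniformly random centers. One may hope to remove the logarithm by a better choice of randomness: stratified sampling, superposition, randomized rounding of a fractional covering, or sampling from an algebraic configuration. We show that no such choice succeeds as long as the codewords are drawn independently.

\subsection{Main Contributions and Related Works}

\begin{enumerate}
\item We prove an $\Omega(n\log n)$ converse for ensembles of independent codewords with arbitrary, possibly different and discrete, distributions (Theorem~\ref{thm:ens}). It determines the optimal log-size up to an additive constant. The closest earlier result is due to Bukh, Gao, Liu, Pikhurko and Sun~\cite{bukh}. They proved that \emph{uniform} random translates of a convex body in a torus need density $(\frac12-o(1))n\log n$, and that this is sharp for balls.

\item We prove a converse of the same order for every deterministic covering that tolerates random deletions or small random displacements (Theorems~\ref{thm:erase} and~\ref{thm:space}). Lower bounds of order $n\log n$ with no robustness assumption were recently obtained for specially constructed convex bodies, by Li and Liu~\cite{liliu} for lattice coverings and by OpenAI~\cite{openai} for translative coverings. Those results do not apply to the ball. For partial coverings at bounded density, see Hoehner and Kur~\cite{hk}.

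\item We prove an unconditional statement about arrangements of caps (Theorem~\ref{thm:dec}). There is always a set of measure $e^{-o(n)}$ whose points lie in at most about the average number of caps and share only a vanishing fraction of that number with any point at distance $n^{-1/8+o(1)}$ or more. The proof adapts two known ideas: the exponential weights of stochastic localization~\cite{eldan,lv}, and the slowing of a random walk in dangerous directions from discrepancy theory~\cite{bansal,lm}.
\end{enumerate}

\subsection{Organization of the Rest of the Paper}

Section~\ref{sec:model} formulates the problem and Section~\ref{sec:main} states the results. The decoupling theorem is proved in Section~\ref{sec:dec}. It is applied to codebooks in Section~\ref{sec:codes} and to Euclidean space in Section~\ref{sec:space}. The appendix contains standard estimates for caps.

\section{The Saddle-Point Problem with Guaranteed Distortion}
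\label{sec:model}

\subsection{Notation}

Logarithms are natural, $\Q$ is the standard Gaussian tail function, and $c,C$ are positive constants, independent of $n$, that may change between occurrences. The unit sphere of $\R^n$ is $\Sph$, and $\omega$ is its uniform probability measure. The \emph{cap} with center $y\in\Sph$ and \emph{height} $h\in\R$ is $\{x\in\Sph:\ip xy\ge h\}$. Its measure is denoted by $F(h)$.

For a finite Borel measure $m$ on caps, that is, on pairs $(y,h)$, put
\begin{align}
S_m(x,x')&:=m\{\text{caps containing both $x$ and $x'$}\},\\
N_m(x)&:=S_m(x,x),\qquad
\theta(m):=\int N_m\,\dd\omega=\int F(h)\,\dd m .
\end{align}
When $m$ is a counting measure, $\theta(m)$ is the density of the arrangement.

\subsection{System Model}

Fix $0<D<\sigma^2$ and let $\mathcal S_n:=\{x\in\R^n:\|x\|^2=n\sigma^2\}$. A codebook is a list of $M$ points of $\R^n$, and the encoder selects the nearest one. A codeword $y$ \emph{covers} $x$ if $\|x-y\|^2\le nD$. A codebook \emph{guarantees distortion $D$} if every $x\in\mathcal S_n$ is covered by one of its codewords.

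Rescale $\mathcal S_n$ to $\Sph$. The zero codeword covers nothing, and $y\ne0$ covers a cap of height
\begin{equation}
\frac{n(\sigma^2-D)+\|y\|^2}{2\sqrt n\,\sigma\|y\|}\ge h_0:=\sqrt{1-D/\sigma^2}, \label{eq:height}
\end{equation}
with equality when $\|y\|^2=n(\sigma^2-D)$. Write $p_n:=F(h_0)$. By Lemma~\ref{lem:cap} below,
\begin{equation}
\log\frac1{p_n}=nR+\frac12\log n+\frac12\log\frac{2\pi D(\sigma^2-D)}{\sigma^4}+o(1). \label{eq:pn}
\end{equation}
The \emph{spherical codebook} of \cite{lapidoth,ztm} has independent codewords, uniform on the sphere of squared radius $n(\sigma^2-D)$.

\begin{definition}
Let $q\in(0,1)$. A \emph{$q$-independent ensemble} consists of independent random codewords $Y_1,\dots,Y_M\in\R^n$ such that
\begin{equation}
\Pr\{Y_i\text{ covers }x\}\le1-q\qquad\text{for all $i$ and all }x\in\mathcal S_n. \label{eq:q}
\end{equation}
\end{definition}

The codewords need not have a common law, a density, or any symmetry. The role of \eqref{eq:q} is to exclude deterministic codebooks, whose codewords are trivially independent.

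\subsection{Existing Results and Definitions}

\begin{definition}
For $\varepsilon\in(0,1)$, let $M^*_{\rm sp}(n,\varepsilon)$ be the least size for which the spherical codebook guarantees distortion $D$ with probability at least $1-\varepsilon$. Let $M^*_q(n,\varepsilon)$ be the least size for which some $q$-independent ensemble does so.
\end{definition}

Our benchmark is the spherical counterpart of the results in \cite{dumer,bukh}. A short proof is included in Section~\ref{sec:codes} for completeness.

\begin{proposition}\label{prop:sp}
For every $\varepsilon\in(0,1)$, $M^*_{\rm sp}(n,\varepsilon)\,p_n=(\frac12+o(1))\,n\log n$.
\end{proposition}

\section{Main Results}
\label{sec:main}

\subsection{Independent Ensembles}

Let $\chi_q:=(1-q)/\log(1/q)$. This number lies in $(0,1)$ and tends to $1$ as $q\to1$.

\begin{theorem}\label{thm:ens}
For each $\eta\in(0,\frac18)$ there are $c>0$ and $n_0$, depending only on $\eta$ and $D/\sigma^2$, with the following property. If $n\ge n_0$, $q\in(0,1)$, and a $q$-independent ensemble satisfies
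\begin{equation}
Mp_n\le\chi_q\Big(\frac18-\eta\Big)n\log n,
\end{equation}
then it guarantees distortion $D$ with probability at most $e^{-cn}$. Consequently, for fixed $q,\varepsilon\in(0,1)$,
\begin{gather}
\log M^*_q(n,\varepsilon)=nR+\frac32\log n+\log\log n+O(1), \label{eq:expansion}\\
\limsup_{n\to\infty}\frac{M^*_{\rm sp}(n,\varepsilon)}{M^*_q(n,\varepsilon)}\le\frac4{\chi_q}. \label{eq:ratio}
\end{gather}
\end{theorem}

The proof is in Section~\ref{sec:codes}. We make two remarks.

First, $q$ may depend on $n$ in the first assertion. If the probabilities in \eqref{eq:q} vanish uniformly, as they do for both Gaussian ensembles of \cite{ztm}, we can take $\chi_q\to1$. No such ensemble saves more than $2+o(1)$ bits over the spherical codebook on the whole block.

Second, the bound can be applied conditionally on any common randomness. It therefore holds for superposition and tree ensembles whose last layer is conditionally $q$-independent, however the earlier layers are designed.

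\subsection{Arbitrary Codebooks with Erasures}

\begin{theorem}\label{thm:erase}
For each $\eta\in(0,\frac18)$ there are $c>0$ and $n_0$, depending only on $\eta$ and $D/\sigma^2$, such that the following holds for $n\ge n_0$ and $q\in(0,1)$. Take any codebook with
\begin{equation}
Mp_n\le\Big(\frac18-\eta\Big)\frac{n\log n}{\log(1/q)}
\end{equation}
and erase each codeword independently with probability $q$. The remaining codewords guarantee distortion $D$ with probability at most $e^{-cn}$.

Conversely, for fixed $q$ there are codebooks with $Mp_n=(\frac12+o(1))n\log n/(1-q)$ for which this probability tends to one.
\end{theorem}

This is also proved in Section~\ref{sec:codes}. In particular, the thinnest covering that tolerates the random loss of one percent of its caps has density $\Theta(n\log n)$. The lower bound remains superlinear whenever $q=n^{-o(1)}$.

\subsection{Coverings of Euclidean Space}

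Let $\mathcal P\subset\R^n$ be a finite union of translates of a full-rank lattice. Its density $\vartheta$ is the number of its points per unit volume times the volume of the unit ball. Call a random modification of $\mathcal P$ \emph{locally covering} if each fixed unit ball in $\R^n$ is covered, with probability at least $\frac12$, by the unit balls around the modified points.

\begin{theorem}\label{thm:space}
Uniformly in $\mathcal P$, $q\in(0,1)$ and $v\in(0,1]$, the following hold as $n\to\infty$.
\begin{enumerate}
\item If deleting the points independently with probability $q$ gives a locally covering set, then $\vartheta\ge(\frac18-o(1))\,n\log n/\log(1/q)$.
\item If adding independent $\mathcal N(0,vn^{-2}I)$ vectors to the points gives a locally covering set, then $\vartheta\ge c\,v\,n\log n$ for an absolute constant $c>0$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:space}. The displacements in the second part have length about $\sqrt{v/n}$. Thus a covering of density $o(n\log n)$, if one exists, is destroyed by random displacements of length $o(n^{-1/2})$.

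We stress what is not proved. We obtain no superlinear bound for deterministic coverings without a robustness requirement. The ensemble converse does not extend to dependent constructions such as random lattices or the adaptive repair of holes. We also leave a factor of four between the constants $\frac18$ and $\frac12$.

\subsection{The Decoupling Theorem}

All three converses rest on the following statement, in which the arrangement is arbitrary.

\begin{theorem}\label{thm:dec}
Fix $0<a<a'<1$ and $0<\delta\le\frac1{20}$. For $n\ge n_0(a,a',\delta)$ and every finite measure $m$ on caps with heights in $[a,a']$, there is a Borel set $\cA\subset\Sph$ with $\omega(\cA)\ge\exp\{-n^{1-\delta}\}$ such that every $x\in\cA$ satisfies
\begin{align}
N_m(x)&\le(1+\delta)\,\theta(m), \label{eq:dec1}\\
S_m(x,x')&\le n^{-\delta}\,\theta(m)\qquad\text{for all }x'\in\Sph\text{ with }\|x-x'\|\ge n^{-1/8+2\delta}. \label{eq:dec2}
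\end{align}
\end{theorem}

To see why this is needed, note that a second-moment search for an uncovered point involves the average of $e^{S_m(x,x')}$. If the caps come in a few heavy clusters, an $e^{-O(n)}$ fraction of all pairs can have $S_m$ comparable to $\theta(m)$, and the search fails once $\theta(m)\gg n$. Theorem~\ref{thm:dec} finds a large set of points that avoids all heavy clusters at once.

\section{Proof of the Decoupling Theorem (Theorem \ref{thm:dec})}
\label{sec:dec}

We construct a random point $X$ that satisfies \eqref{eq:dec1} and \eqref{eq:dec2} with probability at least $\delta/3$, and whose law has small relative entropy with respect to $\omega$.

\subsection{Preliminaries}

\begin{lemma}\label{lem:cap}
Fix $0<a<a'<1$. There is $\Lambda=\Lambda(a')$ such that, for large $n$,
\begin{gather}
\frac{(1-h^2)^{(n-1)/2}}{3\sqrt n}\le F(h)\le\sqrt n\,(1-h^2)^{(n-3)/2}\qquad(0\le h\le1), \label{eq:cap1}\\
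F(h+z)\le e^{-anz/2}F(h),\qquad F(h-z)\le e^{\Lambda nz}F(h)\qquad(a\le h\le a',\ z\ge0). \label{eq:cap2}
\end{gather}
Moreover, $F(h)=(1+o(1))(1-h^2)^{(n-1)/2}/(h\sqrt{2\pi n})$ for fixed $h\in(0,1)$.
\end{lemma}

The lemma is proved in the appendix. Since the theorem is homogeneous in $m$, we assume $\theta(m)=1$. All constants and $o(1)$ terms below depend only on $a,a',\delta$. Set $k:=n-1$ and
\begin{equation}
\begin{gathered}
\kappa:=n^{1/8},\qquad r:=n^{3/4-2\delta},\qquad \rho_0:=n^{-1/4+3\delta},\qquad \zeta:=n^{-1/4-\delta},\\
s:=\kappa^{-2}\sqrt{\log n},\qquad \Delta:=n^{-1/8+2\delta},\qquad \alpha:=\arcsin(\kappa/\sqrt k).
\end{gathered}
\end{equation}
Choose a positive integer $K$ such that $j^2/32-\Lambda(j+1)\ge j$ for all $j\ge K$.

Draw a base point $x_0$ from $\omega$. For a cap $(y,h)$ write $y=ux_0+\sqrt{1-u^2}\,g$, where $g$ is a unit vector in $x_0^\perp$. For a unit vector $e\in x_0^\perp$ and $\varphi\in[0,\pi]$, the cap contains $x_0\cos\varphi+e\sin\varphi$ exactly when
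\begin{equation}
\sqrt{1-u^2}\,\ip ge\sin\varphi\ge h-u\cos\varphi. \label{eq:member}
\end{equation}
Call the cap \emph{inner} if $u>h+a\kappa^2/(8n)$, \emph{remote} if $u<h-K\kappa^2/n$, and \emph{regular} otherwise.

A regular cap has $a/2\le u\le(1+a')/2$ for large $n$. If $\varphi\ge\alpha$, then $u(1-\cos\varphi)\ge a\kappa^2/(4n)\ge2(u-h)$, so
\begin{equation}
h-u\cos\varphi\ge\frac a4(1-\cos\varphi). \label{eq:curv}
\end{equation}
Hence, if a regular cap contains $x_0\cos\varphi+e\sin\varphi$ with $\varphi\ge\alpha$, then $\varphi<\pi$ and
\begin{equation}
\ip ge\ge\frac a4\tan\frac\varphi2\ge\frac{a\varphi}8. \label{eq:align}
\end{equation}

For nonzero $z\in x_0^\perp$ define $x(z):=x_0\cos\alpha+(z/\|z\|)\sin\alpha$. A regular cap contains $x(z)$ exactly when $\ip gz\ge\beta\|z\|/\sqrt k$, where
\begin{equation}
\beta:=\frac{\sqrt k\,(h-u\cos\alpha)}{\sqrt{1-u^2}\,\sin\alpha}.
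\end{equation}
Put $b:=(1-\zeta)\beta$. By \eqref{eq:curv} and $h-u\cos\alpha\le(K+1)\kappa^2/k$, there are constants $c_1,c_2>0$ with
\begin{equation}
c_1\kappa\le b\le c_2\kappa. \label{eq:b}
\end{equation}

If $z$ is standard Gaussian in $x_0^\perp$, then $x(z)$ has law $\omega$. Given $x_0$, Gaussian concentration for $\|z\|$ shows that $x(z)$ lies in a given regular cap with probability at least
\[
\Q((1+\zeta)\beta)-e^{-\zeta^2k/2}=(1-o(1))\,\Q(b).
\]
The equality uses $\zeta\kappa^2\to0$ and $\zeta^2k/\kappa^2\to\infty$. Since $\int N_m\,\dd\omega=1$, and since $e^{-b^2/2}\le C\kappa\,\Q(b)$ by \eqref{eq:b},
\begin{equation}
\E\int_{\rm reg}\Q(b)\,\dd m\le1+o(1),\qquad \E\int_{\rm reg}e^{-b^2/2}\,\dd m\le C\kappa. \label{eq:start}
\end{equation}

\subsection{The Controlled Diffusion}

Condition on $x_0$. For $t\in[0,1]$ and $z\in x_0^\perp$, give each regular cap the weight
\begin{equation}
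w(t,z):=\exp\Big\{b\ip gz-\frac{b^2(1+t)}2\Big\},
\end{equation}
and define
\begin{equation}
W:=\int_{\rm reg}w\,\dd m,\qquad
\Sigma:=\frac1W\int_{\rm reg}w\,gg^{\mathsf T}\,\dd m,\qquad
\Gamma:=\begin{cases}(I+r\Sigma)^{-1},&t<1-s,\\ I,&t\ge1-s.\end{cases}
\end{equation}
These matrices act on $x_0^\perp$. If the regular caps have zero mass, take $\Sigma=0$. Since $\Sigma\succeq0$ and $\tr\Sigma\le1$, diagonalizing $\Sigma$ gives
\begin{equation}
0\preceq\Gamma\preceq I,\qquad\tr(I-\Gamma)\le r,\qquad\text{and}\qquad\tr(\Gamma\Sigma\Gamma\Sigma)\le\frac1r\quad\text{for }t<1-s. \label{eq:Gamma}
\end{equation}

Let $B$ be the projection on $x_0^\perp$ of an independent standard Brownian motion in $\R^n$, and solve
\begin{equation}
\dd Z_t=\Gamma(t,Z_t)^{1/2}\,\dd B_t,\qquad Z_0=0.
\end{equation}
Because $b$ is bounded, the coefficient is bounded and Lipschitz in $z$, so there is a unique strong solution. Our random point is $X:=x(Z_1)$. We record three properties.

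\emph{Norm.} By It\^o's formula, $\|Z_1\|^2=\int_0^1\tr\Gamma\,\dd t+2\int_0^1\ip{Z_t}{\dd Z_t}$. The first term is at least $k-r$. The second has mean zero and variance at most $4\int_0^1kt\,\dd t=2k$. Thus $\Pr\{\|Z_1\|^2<k-2r\}\le2k/r^2=o(1)$. As $r/k=o(\zeta)$, the event
\begin{equation}
\cE:=\{\|Z_1\|\ge(1-\zeta)\sqrt k\}
\end{equation}
has probability $1-o(1)$. On $\cE$, every regular cap containing $X$ satisfies
\begin{equation}
\ip g{Z_1}\ge b,\qquad\text{and therefore}\qquad w(1,Z_1)\ge1. \label{eq:wone}
\end{equation}

\emph{Entropy.} From $(I-\Gamma^{1/2})^2\preceq I-\Gamma$ we get $\E\|Z_{1-s}-B_{1-s}\|^2\le r$. The vectors $Z_1$ and $B_1$ arise from $Z_{1-s}$ and $B_{1-s}$ by adding an independent $\mathcal N(0,sI)$ vector. By joint convexity of relative entropy, their conditional laws given $x_0$ have relative entropy at most $r/(2s)$. Since $x(B_1)$ has law $\omega$, data processing gives
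\begin{equation}
D_{\rm KL}(P_X\|\omega)\le\frac r{2s}\le n^{1-2\delta}. \label{eq:entropy}
\end{equation}

\emph{Tails.} For a unit vector $g\in x_0^\perp$, the martingale $\ip g{Z_t}$ has quadratic variation rate at most one. Hence
\begin{equation}
\Pr\{\ip g{Z_1}\ge z\mid x_0\}\le e^{-z^2/2}\qquad(z\ge0). \label{eq:subg}
\end{equation}
For regular caps we need a sharper bound. Let $f(z):=\Q((b-z)/\sqrt s)$. Let $\bar f$ equal $f$ on $(-\infty,b]$ and continue along the tangent at $b$. Then $\bar f$ is convex, and
\[
f(z)\le\bar f(z)\le f(z)+\frac{(z-b)_+}{\sqrt{2\pi s}}.
\]
For an independent scalar Brownian motion $B'$, adding $\int_0^t(1-g^{\mathsf T}\Gamma g)^{1/2}\dd B'$ to $\ip g{Z_t}$ produces a standard Brownian motion. The added term has mean zero given $(x_0,B)$. Jensen's inequality therefore gives, with $\xi$ standard Gaussian,
\begin{align}
\Pr\{\ip g{Z_1}\ge b\mid x_0\}
&=\E[f(\ip g{Z_{1-s}})\mid x_0]\le\E\bar f(\sqrt{1-s}\,\xi)\nonumber\\
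&\le\Q(b)+\frac{\E(\xi-b)_+}{\sqrt{2\pi s}}
\le\Big(1+\frac1{b\sqrt{2\pi s}}\Big)\Q(b)=(1+o(1))\,\Q(b). \label{eq:tail}
\end{align}

\subsection{The Mass of Caps Containing $X$}

Write $N_m(X)=N_{\rm reg}+N_{\rm irr}$, separating regular caps from the others. By \eqref{eq:start}, \eqref{eq:wone} and \eqref{eq:tail},
\begin{equation}
\E[N_{\rm reg};\cE]\le1+o(1). \label{eq:Nreg}
\end{equation}

By \eqref{eq:cap2}, the expected total mass of inner caps is at most $e^{-a^2\kappa^2/16}$. Group the remote caps according to
\[
j\kappa^2/n<h-u\le(j+1)\kappa^2/n,\qquad j\ge K.
\]
By \eqref{eq:cap2}, group $j$ has expected mass at most $e^{\Lambda(j+1)\kappa^2}$. Its caps satisfy $h-u\cos\alpha\ge(h-u)/2$. If one of them contains $X$ and $\cE$ occurs, then \eqref{eq:member} forces
\[
\ip g{Z_1}\ge\frac{\|Z_1\|(h-u)}{2\sin\alpha}\ge\frac{j\kappa}4.
\]
By \eqref{eq:subg}, this has conditional probability at most $e^{-j^2\kappa^2/32}$. The choice of $K$ now gives
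\begin{equation}
\E[N_{\rm irr};\cE]\le e^{-a^2\kappa^2/16}+\sum_{j\ge K}e^{-j\kappa^2}\le e^{-c\kappa^2}. \label{eq:Nirr}
\end{equation}

\subsection{Suppression of Aligned Pairs}

Evaluate all weights along $(t,Z_t)$. Each $w$ has drift $-\frac12b^2w\,g^{\mathsf T}(I-\Gamma)g\le0$, so $W_t$ is a nonnegative supermartingale. Put
\[
\bar W:=\kappa\log n,\qquad T:=\inf\{t\in[0,1]:W_t\ge\bar W\},
\]
with $\inf\emptyset=\infty$. The maximal inequality and \eqref{eq:start} give $\Pr\{T\le1\}\le C/\log n$.

For two regular caps with data $(g,b,w)$ and $(g',b',w')$, let $\rho:=\ip g{g'}$ and $\gamma:=g^{\mathsf T}\Gamma g'$. Define
\begin{equation}
G_t:=\iint_{\rm reg}ww'\rho\,1\{\rho\ge\rho_0\}\,\dd m\,\dd m,\qquad 0\le G_t\le W_t^2 .
\end{equation}
The factor $\rho\,1\{\rho\ge\rho_0\}$ does not depend on $(t,z)$. As $m$ is finite and $b$ is bounded, It\^o's formula may be applied under the integral. The drift of $ww'$, divided by $ww'$, equals
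\begin{equation}
bb'\gamma-\frac{b^2}2g^{\mathsf T}(I-\Gamma)g-\frac{b'^2}2g'^{\mathsf T}(I-\Gamma)g'
\le bb'\big(\gamma-g^{\mathsf T}(I-\Gamma)g'\big)=bb'(2\gamma-\rho), \label{eq:pairdrift}
\end{equation}
where we used $I-\Gamma\succeq0$. Moreover,
\[
\rho(2\gamma-\rho)\le2\gamma^2-\frac{\rho^2}2,\qquad
\iint_{\rm reg}ww'\gamma^2\,\dd m\,\dd m=W_t^2\tr(\Gamma\Sigma\Gamma\Sigma).
\]
By \eqref{eq:b} and \eqref{eq:Gamma}, the drift of $G_t$ for $t<\min\{T,1-s\}$ is thus at most $H-\lambda G_t$, where
\begin{equation}
H:=\frac{2c_2^2\kappa^2\bar W^2}r,\qquad\lambda:=\frac{c_1^2\kappa^2\rho_0}2=\frac{c_1^2}2n^{3\delta}.
\end{equation}
On $\{T>0\}$, the process $e^{\lambda t}G_t-H(e^{\lambda t}-1)/\lambda$, stopped at $\min\{T,1-s\}$, is a bounded supermartingale. It follows that
\begin{equation}
\E[G_{1-s};T>1-s]\le e^{-\lambda(1-s)}\bar W^2+\frac H\lambda\le\frac{C\kappa^2\log^2n}{\rho_0r}.
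\end{equation}
On $[1-s,1]$ we have $\Gamma=I$, and the conditional expectation of $ww'$ grows by the factor $e^{bb'\rho s}\le e^{c_2^2\sqrt{\log n}}=n^{o(1)}$. Since $\kappa^2/(\rho_0^2r)=n^{-4\delta}$, we obtain $\E[G_1;T>1-s]\le\rho_0n^{-4\delta+o(1)}$. Markov's inequality yields
\begin{equation}
\Pr\{G_1>\rho_0n^{-3\delta}\}=o(1). \label{eq:G}
\end{equation}

\subsection{Completion of the Proof}

By \eqref{eq:Nreg}, $\Pr\{N_{\rm reg}>1+0.9\delta,\ \cE\}\le1-\delta/2$ for large $n$. Together with \eqref{eq:Nirr} and \eqref{eq:G}, this shows that with probability at least $\delta/3$ the event $\cE$ occurs and
\begin{equation}
N_{\rm reg}\le1+0.9\delta,\qquad N_{\rm irr}\le\tfrac12n^{-\delta},\qquad G_1\le\rho_0n^{-3\delta}. \label{eq:good}
\end{equation}
Assume that this happens. Then $X$ satisfies \eqref{eq:dec1}.

Let $x'=x_0\cos\varphi+e\sin\varphi$ be any point with $\|x'-X\|\ge\Delta$. Then $\varphi\ge\Delta-\alpha\ge\Delta/2\ge\alpha$. Let $\mathcal F$ be the family of regular caps containing both $X$ and $x'$, and suppose that $\mu:=m(\mathcal F)\ge\frac12n^{-\delta}$. By \eqref{eq:align}, \eqref{eq:wone} and \eqref{eq:good},
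\begin{equation}
\Big(\frac{a\Delta\mu}{16}\Big)^2\le\Big\|\int_{\mathcal F}g\,\dd m\Big\|^2
=\iint_{\mathcal F\times\mathcal F}\rho\,\dd m\,\dd m\le\rho_0\mu^2+G_1\le2\rho_0\mu^2 .
\end{equation}
This is impossible for large $n$, because $\Delta^2/\rho_0=n^\delta$. Hence $S_m(X,x')\le\mu+N_{\rm irr}\le n^{-\delta}$, and $X$ satisfies \eqref{eq:dec2}.

Let $\cA$ be the set of all points satisfying \eqref{eq:dec1} and \eqref{eq:dec2}. It is Borel, since caps are closed and so $S_m$ is upper semicontinuous on a compact space. We have shown that $\Pr\{X\in\cA\}\ge\delta/3$. By data processing and \eqref{eq:entropy},
\[
\frac\delta3\log\frac1{\omega(\cA)}\le n^{1-2\delta}+\log2 .
\]
Thus $\omega(\cA)\ge\exp\{-n^{1-\delta}\}$ for large $n$. \hfill$\square$

\section{Proof of the Results on Codebooks (Proposition \ref{prop:sp}, Theorems \ref{thm:ens} and \ref{thm:erase})}
\label{sec:codes}

\subsection{Preliminaries}

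Let $\cU\subset\Sph$ be a jointly measurable random set; below it is the uncovered set. We say that $m$ \emph{controls} $\cU$ if, for all $x,x'\in\Sph$,
\begin{equation}
\Pr\{x\in\cU\}>0,\qquad\Pr\{x,x'\in\cU\}\le\Pr\{x\in\cU\}\Pr\{x'\in\cU\}\,e^{S_m(x,x')}. \label{eq:control}
\end{equation}
The next lemma is the classical second-moment argument for random coverings; see \cite{kahane}.

\begin{lemma}\label{lem:second}
Suppose that $m$ controls $\cU$. Let $\omega(\cA)>0$, $\nu:=\omega(\cdot\mid\cA)$ and $0<\Delta\le1$. Assume that $N_m\le L$ on $\cA$, and that $S_m(x,x')\le\tau$ for $x,x'\in\cA$ with $\|x-x'\|\ge\Delta$. Then, for large $n$,
\begin{equation}
\Pr\{\cU=\emptyset\}\le\frac{\sqrt n\,\Delta^{n-3}e^L}{\omega(\cA)}+e^\tau\iint S_m\,\dd\nu\,\dd\nu. \label{eq:second}
\end{equation}
\end{lemma}

\begin{proof}
The variable $V:=\int1\{x\in\cU\}\Pr\{x\in\cU\}^{-1}\nu(\dd x)$ has mean one and vanishes when $\cU$ is empty. By Chebyshev's inequality and \eqref{eq:control},
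\[
\Pr\{\cU=\emptyset\}\le\operatorname{Var}V\le\iint(e^{S_m}-1)\,\dd\nu\,\dd\nu .
\]
For pairs closer than $\Delta$, use $S_m\le L$ and $F(1-\Delta^2/2)\le\sqrt n\,\Delta^{n-3}$, which follows from \eqref{eq:cap1}. For the other pairs, use $e^{S_m}-1\le e^\tau S_m$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Fix $0<a<a'<1$, $c_0>0$ and $\eta\in(0,\frac18)$. Write $m=m_{\rm in}+m_{\rm out}$, where $m_{\rm in}$ is the restriction of $m$ to heights in $[a,a']$. Suppose that $m$ controls $\cU$ and
\begin{equation}
\theta(m)\le\Big(\frac18-\eta\Big)n\log n,\qquad\theta(m_{\rm out})\le e^{-c_0n}.
\end{equation}
Then $\Pr\{\cU=\emptyset\}\le e^{-cn}$ for $n\ge n_0$, where $c$ and $n_0$ depend only on $a,a',c_0,\eta$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,\frac1{20}]$ with $(1+\delta)(\frac18-\eta)\le\frac18-3\delta$, and apply Theorem~\ref{thm:dec} to $m_{\rm in}$. From the resulting set remove the points where $N_{m_{\rm out}}>e^{-c_0n/2}$. They have measure at most $e^{-c_0n/2}$, so the remaining set $\cA$ has $\omega(\cA)\ge e^{-o(n)}$. Lemma~\ref{lem:second} applies with
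\[
L=\Big(\frac18-3\delta\Big)n\log n+1,\qquad\Delta=n^{-1/8+2\delta},\qquad\tau=n^{1-\delta}\log n+1=o(n).
\]
The first term in \eqref{eq:second} is $\exp\{-\delta n\log n+o(n)\}$. For the second, Fubini's theorem gives
\[
\iint S_m\,\dd\nu\,\dd\nu\le\frac{\int F(h)^2\,\dd m_{\rm in}}{\omega(\cA)^2}+e^{-c_0n/2}\le\frac{F(a)\,\theta(m)}{\omega(\cA)^2}+e^{-c_0n/2}.
\]
This is exponentially small by \eqref{eq:cap1}, and remains so after multiplication by $e^\tau$.
\end{proof}

\subsection{Achievability Proof for the Spherical Codebook}
\label{sec:ach}

Let $\theta:=Mp_n=(\frac12+\eta+o(1))n\log n$ with $\eta>0$ fixed. The codeword directions are $M$ independent uniform points of $\Sph$. The height of a facet of their convex hull is the signed distance from the origin to its hyperplane. If every facet has height greater than $h_0$, then the hull contains the ball of radius $h_0$, and the caps cover $\Sph$.

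The expected number of facets with height at most $h_0$ is \cite[Section~6]{bo}
\begin{equation}
2c_*\binom Mn\int_{-1}^{h_0}(1-h^2)^{(n^2-2n-1)/2}\,(1-F(h))^{M-n}\,\dd h, \label{eq:facets}
\end{equation}
where $c_*=(1+o(1))n/\sqrt{2\pi}$. The lower bound in \eqref{eq:cap1} also holds for $h<0$, and $n^2-2n-1\ge(n-1)(n-2)$. So the integrand is at most $(3\sqrt nF(h))^{n-2}e^{n-MF(h)}$. Since $MF(h)\ge\theta\ge n$ and $z^{n-2}e^{-z}$ decreases for $z\ge n$, the quantity \eqref{eq:facets} is at most
\[
Cn\Big(\frac{eM}n\Big)^n\Big(\frac{3\sqrt n\,\theta}M\Big)^{n-2}e^{n-\theta}
=\exp\Big\{\frac n2\log n-\theta+O(n\log\log n)\Big\}\to0 .
\]
This proves the upper bound in Proposition~\ref{prop:sp}.

\subsection{Converse Proof for Independent Ensembles}

Fix $x,x'$ and a codeword $Y_i$. Let $\pi$, $\pi'$ and $\pi''$ be the probabilities that it covers $x$, $x'$, and both. We have the identity
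\[
(1-\pi)(1-\pi')-(1-\pi-\pi'+\pi'')(1-\pi'')=(\pi-\pi'')(\pi'-\pi'')\ge0 .
\]
As $\pi''\le1-q$, convexity of $-\log(1-z)$ gives
\begin{equation}
\frac{1-\pi-\pi'+\pi''}{(1-\pi)(1-\pi')}\le\frac1{1-\pi''}\le e^{\pi''/\chi_q}.
\end{equation}
Multiplying over $i$ shows that the uncovered set is controlled by
\begin{equation}
m:=\frac1{\chi_q}\sum_{i=1}^M\big(\text{law of the cap covered by }Y_i\big), \label{eq:m}
\end{equation}
with empty caps discarded. By \eqref{eq:height}, $\theta(m)\le Mp_n/\chi_q\le(\frac18-\eta)n\log n$. Take $a=h_0$ and $a'=(1+h_0)/2$. Then $\theta(m_{\rm out})\le MF(a')/\chi_q\le e^{-c_0n}$ by \eqref{eq:cap2}. Lemma~\ref{lem:criterion} proves the first assertion of Theorem~\ref{thm:ens}.

For fixed $q$, the spherical codebook is $q$-independent when $n$ is large. Combining the converse with Section~\ref{sec:ach} and \eqref{eq:pn} gives \eqref{eq:expansion} and \eqref{eq:ratio}. \hfill$\square$

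\subsection{Ensemble Converse for the Spherical Codebook}

Suppose that $Mp_n\le(\frac12-\eta)n\log n$. Use \eqref{eq:m} with $q=1-p_n$, so that $N_m\equiv\theta(m)=(1+o(1))Mp_n$. The center $y$ of a cap containing $x$ and $x'$ satisfies $\ip y{x+x'}\ge2h_0$, while $\|x+x'\|^2=4-\|x-x'\|^2$. Hence, by \eqref{eq:cap2},
\[
S_m(x,x')\le\theta(m)\,\frac{F(h_0+h_0\|x-x'\|^2/8)}{F(h_0)}\le\theta(m)\,e^{-cn\|x-x'\|^2}.
\]
Apply Lemma~\ref{lem:second} with $\cA=\Sph$, $L=\theta(m)$, $\Delta=n^{-1/2}\log n$ and $\tau=1$. The first term in \eqref{eq:second} is at most $\exp\{-(\eta-o(1))n\log n\}$, and the second equals $e\,\theta(m)p_n$. Both vanish, which completes the proof of Proposition~\ref{prop:sp}. \hfill$\square$

\subsection{Proof for Codebooks with Erasures}

Let $m$ be $\log(1/q)$ times the counting measure of the caps of the codebook. After the erasures, $\Pr\{x\in\cU\}=e^{-N_m(x)}$, and \eqref{eq:control} holds with equality. The hypotheses of Lemma~\ref{lem:criterion} follow as they did for \eqref{eq:m}. This gives the first part of Theorem~\ref{thm:erase}.

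For the second part, draw a spherical codebook with $(1-q)Mp_n=(\frac12+\eta+o(1))n\log n$. With probability tending to one, at least $(\frac12+\frac\eta2)n\log n/p_n$ codewords survive. They are again independent and uniform, so by Section~\ref{sec:ach} the failure probability, averaged over codebooks and erasures, vanishes. Some fixed codebook does at least as well as this average. Now let $\eta\to0$ slowly. \hfill$\square$

\section{Proof of the Result on Euclidean Space (Theorem \ref{thm:space})}
\label{sec:space}

\subsection{Preliminaries}

For deletions and for displacements, respectively, define
\[
\psi(\varrho):=\log(1/q)\,1\{\varrho\le1\},\qquad\psi(\varrho):=-\log\Q\big(n(1-\varrho)/\sqrt v\big).
\]
A point $x$ escapes the modified ball of $y\in\mathcal P$ with probability at least $e^{-\psi(\|x-y\|)}$. For displacements, this follows by projecting the displacement on the line through $x$ and $y$.

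Let $\ell$ be the measure on radii with $\ell([\varrho,\infty))=\psi(\varrho)$, and put
\[
J:=\int\varrho^n\,\ell(\dd\varrho)=\int_0^\infty n\varrho^{n-1}\psi(\varrho)\,\dd\varrho .
\]
For deletions, $\ell$ is supported at $1$ and $J=\log(1/q)$. For displacements, we have $\psi(\varrho)\le C(1+n^2(1-\varrho)^2/v)$ when $\varrho\le1$, and $\psi(\varrho)\le e^{-n^2(\varrho-1)^2/2}$ when $\varrho>1$. Using $\varrho\le e^{\varrho-1}$, we obtain
\begin{equation}
J\le\frac Cv,\qquad\int_{|\varrho-1|>0.01}\varrho^n\,\ell(\dd\varrho)\le\frac{e^{-cn}}v. \label{eq:J}
\end{equation}
It therefore suffices to fix $\eta\in(0,\frac1{16})$ and to rule out local covering, for large $n$, under the assumption
\begin{equation}
\vartheta J\le\Big(\frac18-2\eta\Big)n\log n, \label{eq:assume}
\end{equation}
together with $\vartheta\le vn\log n$ in the case of displacements.

\subsection{Reduction to a Sphere}

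For $o\in\R^n\setminus\mathcal P$, identify the unit sphere around $o$ with $\Sph$. The ball with center $y$ and radius $\varrho$ cuts out a cap of height
\begin{equation}
h=\frac{1+\|y-o\|^2-\varrho^2}{2\|y-o\|}. \label{eq:h}
\end{equation}
Let $m_o$ be the sum over $y\in\mathcal P$ of the images of $\ell$ under this map, with empty caps discarded. The decay of $\psi$ makes $m_o$ finite.

Suppose that $x$ and $x'$ escape the modified ball of $y$ with probabilities $\pi$ and $\pi'$. Both escape with probability at most
\[
\min\{\pi,\pi'\}\le\pi\pi'\exp\big\{\min\{\psi(\|x-y\|),\psi(\|x'-y\|)\}\big\}.
\]
The minimum in the exponent is the contribution of $y$ to $S_{m_o}(x,x')$. Also, $x$ is uncovered with probability at least $e^{-N_{m_o}(x)}>0$. By independence, $m_o$ controls the uncovered part of the sphere.

Now take $o$ uniform in a fundamental cell of the lattice. By Fubini's theorem,
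\begin{equation}
\E\,\theta(m_o)=\vartheta J,\qquad
\E\,\theta((m_o)_{\rm out})=\vartheta\int\varrho^n\,\Pr\nolimits_\varrho\{h\notin[0.6,0.8]\}\,\ell(\dd\varrho), \label{eq:avg}
\end{equation}
where we use $[a,a']=[0.6,0.8]$. Under $\Pr_\varrho$, the vector $y-o$ in \eqref{eq:h} equals $x+\xi$, with $x$ uniform on $\Sph$ and $\xi$ independent and uniform in the ball of radius $\varrho$.

If $|\varrho-1|\le0.01$, then outside an event of probability $e^{-cn}$ we have $0.98\le\|\xi\|\le1.01$ and $|\ip x\xi|\le0.01$. In that case $1.94\le\|y-o\|^2\le2.05$, and so $h\in[0.6,0.8]$. With \eqref{eq:J} and \eqref{eq:assume}, this bounds the second expectation in \eqref{eq:avg} by $e^{-2c_0n}$ for an absolute constant $c_0>0$.

By Markov's inequality, for large $n$ some $o$ satisfies both $\theta(m_o)\le(\frac18-\eta)n\log n$ and $\theta((m_o)_{\rm out})\le e^{-c_0n}$. By Lemma~\ref{lem:criterion}, the unit sphere around this $o$ is covered with probability at most $e^{-cn}<\frac12$. The modified set is therefore not locally covering. \hfill$\square$

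\appendix[Proof of Lemma \ref{lem:cap}]

A coordinate of a uniform point of $\Sph$ has density $f_n(h)=\gamma_n(1-h^2)^{(n-3)/2}$, where $\gamma_n=(1+o(1))\sqrt{n/(2\pi)}$. For $0\le h\le1$,
\[
f_n(h)\ge F(h)\ge\int_h^1zf_n(z)\,\dd z=\frac{\gamma_n}{n-1}(1-h^2)^{(n-1)/2},
\]
which gives \eqref{eq:cap1}. For fixed $h\in(0,1)$, Laplace's method at the endpoint gives
\[
F(h)=(1+o(1))\,\frac{f_n(h)(1-h^2)}{nh},
\]
which is the last assertion. Finally, $f_n$ is log-concave, so its hazard rate $f_n/F=-(\log F)'$ is nondecreasing. By the last display, this rate is at least $an/2$ on $[a,1)$ and at most $\Lambda n$ on $(-1,a']$, with $\Lambda=2a'/(1-a'^2)$. Integration gives \eqref{eq:cap2}. \hfill$\square$

\end{document}
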